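\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Finsler metrics which occur as Kobayashi metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kobayashi metric of a smooth bounded strongly convex domain is weakly K\"ahler--Finsler and has holomorphic sectional curvature $-4$. We show that neither property holds for a general Kobayashi metric on an open set where it is smooth. In dimension $n\ge2$, \emph{every} strongly pseudoconvex complex Finsler metric of holomorphic sectional curvature greater than $-4$ is locally the Kobayashi metric of a hyperbolic manifold, and its distance is locally the Kobayashi distance of a bounded pseudoconvex domain. The constant $-4$ is sharp. We also characterize the complete strictly convex metrics on $\C^n$ and on the ball whose distance restricts to the Kobayashi distance of a dense pseudoconvex subdomain. In particular, there is a pseudoconvex domain in $\C^n$ whose Kobayashi distance is the Euclidean distance.
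\end{abstract}

\section{Introduction and main results}

One of the main sources of complex Finsler geometry is the Kobayashi metric
\[
\kappa_M(z;v)=\inf\{1/r:\ r>0,\ \psi\in\mathcal O(\D,M),\ \psi(0)=z,\ \dot\psi(0)=rv\}
\]
of a complex manifold $M$, together with the Kobayashi distance $k_M$. Its differential geometry is studied within the following class.

\begin{definition}[\cite{AP}]
A continuous function $F:T^{1,0}M\to[0,\infty)$ with $F(z;tv)=|t|F(z;v)$, $t\in\C$, is a \emph{strongly pseudoconvex complex Finsler metric} if, off the zero section, $G=F^2$ is smooth and its fiber Levi matrix $(G_{i\bar j})$ is positive definite. We call $F$ \emph{strictly convex} if each $F(z;\cdot)$ is a strictly convex norm. We write $d_F$ for the length distance of $F$, and $K_F$ for its holomorphic sectional curvature, normalized to be $-4$ for $\kappa_\D$.
\end{definition}

B.~Wong \cite{Wong} and M.~Suzuki \cite{Suz} proved that the curvature of a Kobayashi metric is at least $-4$. In the classical smooth examples much more is true. By L.~Lempert's theory \cite{Lem} and the work of M.~Abate and G.~Patrizio \cite{AP,AP2}, the Kobayashi metric of a smooth bounded strongly convex domain has constant curvature $-4$ and is weakly K\"ahler--Finsler. The sufficient conditions of J.~Faran \cite{Far}, M.-Y.~Pang \cite{Pang} and Abate--Patrizio \cite{AP2} for a Finsler metric to be a Kobayashi metric are modelled on this case.

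Stronger K\"ahler conditions lead to rigidity. H.~Gaussier and A.~Zimmer \cite{GZ} proved that a bounded strongly pseudoconvex domain with K\"ahler Kobayashi metric is covered by the ball. X.~Ge \cite{Ge1,Ge2} found strongly convex domains whose Kobayashi metric is not K\"ahler--Finsler. J.~Li, L.~Li and C.~Qiu \cite{LLQ} showed that this happens for all smooth bounded strongly convex domains not biholomorphic to the ball. They also showed that a smooth strongly pseudoconvex Kobayashi metric is weakly K\"ahler--Finsler, with curvature $-4$, at each vector tangent to a disc which is a holomorphic retract.

These results rely on convexity, on boundary regularity, or on retracts. This leaves the following basic questions.

\begin{question}\label{que}
(1) Suppose that $\kappa_M$ is a strongly pseudoconvex complex Finsler metric on an open set. Must it be weakly K\"ahler--Finsler there? Must its curvature be $-4$?

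(2) Which complex Finsler metrics occur in this way?
\end{question}

Our first theorem answers (1) negatively. It also answers (2), apart from the case of equality in the Wong--Suzuki bound.

\begin{theorem}[cf. Theorems \ref{metric} and \ref{localdist}]\label{1local}
Let $n\ge2$, and let $F$ be a strongly pseudoconvex complex Finsler metric near $0\in\C^n$ with $K_F(0;v)>-4$ for all $v\ne0$. Then there is a neighborhood $U$ of $0$ with the following properties.

(1) $U$ is an open subset of a connected Kobayashi hyperbolic manifold $M$ such that
\[\kappa_M(z;v)=F(z;v),\quad\forall\,z\in U,\ v\in\C^n.\]

(2) $U$ lies in a bounded pseudoconvex domain $\Omega\subset\C^n$ such that $k_\Omega=d_F$ on $U\times U$.
\end{theorem}

Since $K_{cF}=c^{-2}K_F$, this theorem and the Wong--Suzuki bound (see Proposition \ref{nec}) give a characterization.

\begin{corollary}
Let $F$ be a strongly pseudoconvex complex Finsler metric near $0\in\C^n$, $n\ge2$. Then $cF$ is the germ of a Kobayashi metric for all large $c$. This holds for all $c>1$ if and only if $K_F(0;\cdot)\ge-4$.
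\end{corollary}

\begin{remark}
\begin{itemize}
\item On an open set, a Kobayashi metric can thus be the Euclidean metric, the Fubini--Study metric, or a non-Hermitian K\"ahler--Berwald metric, such as a translation invariant one.
\item It can also be a non-K\"ahler Hermitian metric. Then it is smooth and strongly convex, but not weakly K\"ahler--Finsler.
\item The assumption $n\ge2$ is necessary, by the uniformization theorem.
\end{itemize}
\end{remark}

For the distance there is a global result. A holomorphic disc $\varphi:\D\to X$ is called \emph{admissible} for a metric $F$ on $X$ if
\[
\|\varphi\|_F:=\sup_{\zeta\in\D}\,(1-|\zeta|^2)F(\varphi(\zeta);\dot\varphi(\zeta))\le1 .
\]
We call $F$ \emph{saturated} if every $(z,v)$ with $F(z;v)=1$ is the $1$-jet $(\varphi(0),\dot\varphi(0))$ of an admissible disc.

\begin{theorem}[cf. Theorem \ref{global}]\label{1global}
Let $X$ be $\C^n$ or $\B^n$, $n\ge2$. Let $F$ be a complete, strictly convex, strongly pseudoconvex complex Finsler metric on $X$. There is a dense pseudoconvex domain $\Omega\subset X$ with $k_\Omega=d_F$ on $\Omega\times\Omega$ if and only if $F$ is saturated.
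\end{theorem}

\begin{corollary}[cf. Corollary \ref{examples}]
Let $n\ge2$. For every complex norm on $\C^n$ there is a pseudoconvex domain $\Omega\subset\C^n$ such that
\[k_\Omega(z,w)=\|z-w\|,\quad\forall\,z,w\in\Omega.\]
For every $c\ge1$ there is a pseudoconvex domain $\Omega\subset\B^n$ on which $k_\Omega=c\,k_{\B^n}$.
\end{corollary}

\begin{remark}
\begin{itemize}
\item The metric completion of $\Omega$ in Theorem \ref{1global} is $X$, so $\Omega$ is not complete hyperbolic unless $\Omega=X$. We do not claim that $M$ in Theorem \ref{1local} is complete or Stein. See Question \ref{last}.
\item We borrow two known techniques. The method of pushing out the boundary of a disc in Lemma \ref{push} follows F.~Forstneri\v c and J.~Globevnik \cite{FG}. Lower bounds for $\kappa_M$ by patched plurisubharmonic functions go back to N.~Sibony \cite{Sib}.
\end{itemize}
\end{remark}

\section{Complex Finsler geometry}

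We use the notation of \cite{AP,Ge1}. Indices before a semicolon denote fiber derivatives of $G$, and those after it denote base derivatives. The Chern--Finsler connection coefficients and the spray are
\[
\Gamma^i_{;k}=G^{\bar si}G_{\bar s;k},\qquad
\Gamma^i_{j;k}=\frac{\partial\Gamma^i_{;k}}{\partial v^j},\qquad
\mathbb G^i=\Gamma^i_{;k}v^k .
\]
The metric is K\"ahler--Finsler if $(\Gamma^i_{j;k}-\Gamma^i_{k;j})v^j=0$, and weakly K\"ahler--Finsler if $G_i(\Gamma^i_{j;k}-\Gamma^i_{k;j})v^j=0$. For a Hermitian metric both conditions say that it is K\"ahler. The holomorphic sectional curvature is
\[
K_F=-\frac2{G^2}\left(G_{;k\bar l}v^k\bar v^l-G_{i\bar j}\mathbb G^i\overline{\mathbb G^j}\right).
\]

Let $x=(z,v)$ be a unit vector, that is, $F(x)=1$. Let $\varphi$ be a holomorphic germ with $1$-jet $x$, and put $h=G(\varphi;\dot\varphi)$ and $b=\ddot\varphi(0)+\mathbb G(x)$. By the chain rule and Euler's identities, at $\zeta=0$ we have $h_\zeta=G_ib^i$ and $h_{\zeta\bar\zeta}=-\frac12K_F+G_{i\bar j}b^i\bar b^j$. Since $G_i=G_{i\bar j}\bar v^j$, the Cauchy--Schwarz inequality gives
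\begin{equation}\label{gauss}
(\log h)_{\zeta\bar\zeta}(0)=-\tfrac12K_F(x)+G_{i\bar j}b^i\bar b^j-|G_ib^i|^2\ \ge\ -\tfrac12K_F(x).
\end{equation}

Now consider the cubic polynomial
\[
\varphi_x(\zeta)=z+\zeta v-\tfrac12\zeta^2\,\mathbb G(x)+t(x)\zeta^3v,
\]
for which $b=0$. The last term contributes $6\operatorname{Re}(t\zeta^2)+O(|\zeta|^3)$ to $\log h$. So there is a unique $t(x)\in\C$, depending smoothly on $x$, for which
\begin{equation}\label{taylor}
\log G(\varphi_x;\dot\varphi_x)=-\tfrac12K_F(x)|\zeta|^2+O(|\zeta|^3).
\end{equation}
We fix this choice throughout.

\section{The curvature condition}

The inequality $K_F>-4$ will be used only through the following lemma.

\begin{lemma}\label{osc}
Let $S$ be a compact set of unit vectors on which $K_F>-4$. Let $\mathcal F$ be a uniformly bounded family of holomorphic maps $\{|\zeta|<1/4\}\to\C^n$, each having the same $3$-jet at $0$ as some $\varphi_x$, $x\in S$. Then there is $a>0$ such that
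\[
(1-|\zeta|^2)F(\varphi(\zeta);\dot\varphi(\zeta))\le1,\quad\forall\,\varphi\in\mathcal F,\ |\zeta|\le a .
\]
\end{lemma}

\begin{proof}
The $2$-jet of $G(\varphi;\dot\varphi)$ depends only on the $3$-jet of $\varphi$. By the Cauchy estimates, \eqref{taylor} therefore holds for all $\varphi\in\mathcal F$, with a uniform remainder. Since $\max_S(-\frac12K_F)<2$, its right side is at most $2|\zeta|^2\le-2\log(1-|\zeta|^2)$ for small $|\zeta|$.
\end{proof}

The next proposition shows that $-4$ is sharp in both parts of Theorem \ref{1local}. Its first case is the bound of \cite{Wong,Suz}.

\begin{proposition}\label{nec}
Let $F$ be a strongly pseudoconvex complex Finsler metric on an open set $V\subset M$. Suppose that either $\kappa_M=F$ on $V$, or $F$ is strictly convex and $k_M=d_F$ locally on $V$. Then $\kappa_M\ge F$ on $V$, every unit vector over $V$ is a limit of $1$-jets of discs in $M$, and $K_F\ge-4$.
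\end{proposition}

\begin{proof}
The first two assertions are clear in the first case. In the second case, convexity gives $d_F(z,z+tv+o(t))=tF(z;v)+o(t)$ as $t\downarrow0$. Since discs decrease the Kobayashi distance, $\kappa_M\ge F$.

Suppose that a unit vector $(z,v)$ is not a limit of $1$-jets of discs. Then $\kappa_M\ge(1+\eps)F$ on a conic neighborhood of it, for some $\eps>0$. Choose a real linear form $\ell$ with $\ell(v)=1$ and $\ell<F(z;\cdot)$ off the ray through $v$. For some $\eps'>0$ we get $\kappa_M(z';u)\ge(1+\eps')\ell(u)$ for all $u$ and all $z'$ near $z$. By Royden's theorem \cite{Roy}, $k_M$ is the length distance of $\kappa_M$. Curves from $z$ which leave a fixed neighborhood of $z$ have length bounded below. Hence $k_M(z,z+tv)\ge(1+\eps')t$ for small $t$, a contradiction.

Finally, take discs whose $1$-jets tend to a unit vector $x$. Since $\kappa_M\ge F$, they map a fixed small disc into a compact subset of a chart in $V$. A limit $\varphi$ satisfies $G(\varphi;\dot\varphi)\le(1-|\zeta|^2)^{-2}$, with equality at $0$. By \eqref{gauss}, $-\frac12K_F(x)\le2$.
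\end{proof}

\section{Prescribed Kobayashi distance}

In this section $X=\{z\in\C^n:|z|<R\}$, where $n\ge2$ and $0<R\le\infty$. Unless more is stated, $F\ge0$ is any continuous function on $X\times\C^n$ with $F(z;tv)=|t|F(z;v)$. A \emph{strict disc} is a polynomial map $\varphi$ with $\varphi(\bar\D)\subset X$ and $\|\varphi\|_F<1$. We shall attach strict discs one at a time and thicken them slightly.

\begin{lemma}\label{push}
Let $\varphi$ be a strict disc, $\Lambda\subset\D$ a finite set, and $r<R$. Then $\varphi$ is a locally uniform limit on $\D$ of strict discs $\psi$ such that $\psi=\varphi$ on $\Lambda$, $|\psi|>r$ on $\partial\D$, and the first two components of $\psi$ have coprime degrees.
\end{lemma}

\begin{proof}
Put $q(\zeta)=\prod_{a\in\Lambda}(\zeta-a)$. After adding $q$ times a small generic vector, we may assume that $\varphi\ne0$ on $\partial\D$. Choose $r_1<r_2<R$ with $r_1>r$ and $r_1>\max_{\bar\D}|\varphi|$. Choose $C$ with $F(z;v)\le C|v|$ for $|z|\le r_2$, and an integer $p$ with $Cr_1/\sqrt p<1/4$.

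Starting from $\varphi_0=\varphi$, we construct strict discs $\varphi_1,\dots,\varphi_p$ such that $|\varphi_k|^2$ is as close as we wish to $|\varphi|^2+\frac kp(r_1^2-|\varphi|^2)$ on $\partial\D$. Complex vector bundles on a circle are trivial, and $n\ge2$. Thus there is a continuous $V:\partial\D\to\C^n$, Hermitian orthogonal to $\varphi_k$, with $|V|^2=(r_1^2-|\varphi|^2)/p$. Approximate $V/q$ by a Laurent polynomial $Y$, and set
\[
\varphi_{k+1}=\varphi_k+y_m,\qquad y_m=\zeta^mqY,\quad m\gg0 .
\]
Orthogonality gives the required boundary modulus. In particular $|\varphi_{k+1}|<r_2$ on $\bar\D$. By the Schwarz--Pick lemma, $(1-|\zeta|^2)|\dot y_m|\le\sup|y_m|\le2r_1/\sqrt p$. Hence
\[
(1-|\zeta|^2)F(\varphi_{k+1};\dot\varphi_{k+1})\le C(1-|\zeta|^2)|\dot\varphi_k|+\tfrac12 ,
\]
which is less than $3/4$ outside a compact subset of $\D$ independent of $m$. On compact subsets $y_m\to0$. So $\varphi_{k+1}$ is strict for large $m$.

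Finally, add very small multiples of $\zeta^mq$ and $\zeta^{m+1}q$, with $m$ large, to the first two components of $\varphi_p$.
\end{proof}

Call a compact set $L\subset X$ \emph{good} if it is polynomially convex and
\[
\sup\{F(\chi(0);\dot\chi(0)):\ \chi\in\mathcal O(\D,\C^n),\ \chi(\D)\subset L\}<1 .
\]
A good set has a good compact neighborhood. Indeed, it has a basis of polynomially convex compact neighborhoods. If none were good, Montel's theorem would give a disc in $L$ with $F(\chi(0);\dot\chi(0))\ge1$.

\begin{lemma}\label{attach}
Let $L\subset\{|z|\le r\}$ be good, and let $\psi$ be as in Lemma \ref{push}. Then the polynomial hull $\widehat N$ of $N=L\cup\psi(\bar\D)$ is good.
\end{lemma}

\begin{proof}
The degree of $\psi$ onto the algebraic curve $\Sigma=\psi(\C)$ divides the degrees of its components. So $\psi:\C\to\Sigma$ is the normalization. The compact set $\psi^{-1}(L)$ is polynomially convex and misses $\partial\D$. Its open and closed subset $E'=\psi^{-1}(L)\setminus\D$ is also polynomially convex. The disjoint union $E=\bar\D\cup E'$ therefore has connected complement, and $\psi(E)=N\cap\Sigma$.

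We claim that $\widehat N\setminus N$ is a finite subset of $\Sigma$. If $z\notin L\cup\Sigma$, take polynomials with $P(z)=Q(z)=1$, $|P|<1$ on $L$, and $Q=0$ on $\Sigma$. Then $P^mQ$ shows that $z\notin\widehat N$. Thus $O=\widehat N\setminus L$ lies in $\Sigma$, and its boundary $\partial O$ in $\widehat N$ lies in $L\cap\Sigma$. Rossi's local maximum principle \cite{Ros} states that a relatively open set $O\subset\widehat N$ lies in the hull of $\partial O\cup(O\cap N)$. Hence $O$ lies in the hull of $\psi(E)$.

Let $Q$ be a universal denominator of $\Sigma$. This is a polynomial, not identically zero on $\Sigma$, with $(Q\circ\psi)\,\C[\zeta]\subset\psi^*\C[z]$. Suppose that $z=\psi(\zeta_0)\notin N$ and $Q(z)\ne0$. By Runge's theorem there is a polynomial $q$ with $q(\zeta_0)=1>\max_E|q|$. For large $m$, the function $(Q\circ\psi)q^m$ is the pullback of a polynomial which separates $z$ from $\psi(E)$. So $\widehat N\setminus N\subset\Sigma\cap\{Q=0\}$, proving the claim.

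Let $\chi$ be a nonconstant disc in $\widehat N$, not contained in $L$. It maps an open set into $\Sigma$, hence all of $\D$. It lifts to the normalization as $\chi=\psi\circ g$. The connected open set $g(\D)$ lies in the union of $E$ and a finite set, and not in $E'$. Thus $g(\D)\subset\D$, and the Schwarz--Pick lemma gives $F(\chi(0);\dot\chi(0))\le\|\psi\|_F<1$.
\end{proof}

\begin{proposition}\label{domain}
There is a dense pseudoconvex Runge domain $\Omega\subset X$, containing $0$, such that:

(a) every disc in $\Omega$ is admissible, and hence $k_\Omega\ge d_F$;

(b) every admissible disc in $X$ is a locally uniform limit of discs in $\Omega$;

(c) if $\gamma$ is a piecewise $C^1$ curve in $X$ from $z\in\Omega$ to $w\in\Omega$, along which $F(\gamma;\gamma')>0$ and $(\gamma,\gamma'/F(\gamma;\gamma'))$ is always the $1$-jet of an admissible disc, then $k_\Omega(z,w)$ is at most the $F$-length of $\gamma$.
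\end{proposition}

\begin{proof}
List the strict discs with coefficients in $\mathbb Q[\sqrt{-1}]$ as $\varphi_1,\varphi_2,\dots$, repeating each infinitely often. Let finite sets $\Lambda_j$ increase to $\mathbb Q\cap(-1,1)$. Starting from $L_0=\{0\}$, the two lemmas give good sets $L_j$ and discs $\psi_j$ with
\[
L_{j-1}\cup\psi_j(\bar\D)\subset\operatorname{int}L_j,\qquad
\psi_j=\varphi_j\ \text{on }\Lambda_j,\qquad
|\psi_j-\varphi_j|<\tfrac1j\ \text{for }|\zeta|\le1-\tfrac1j .
\]
Put $\Omega=\bigcup L_j$. This open set is exhausted by polynomially convex compact sets, so it is pseudoconvex and Runge. The constant discs show that it contains every rational point of $X$.

If $\chi$ is a disc in $\Omega$ and $s<1$, then $\chi(s\bar\D)$ lies in some $L_j$. Thus $F(\chi(0);\dot\chi(0))\le1$. Composing with automorphisms of $\D$ gives (a). If $\varphi$ is admissible, then $\|\varphi(s\,\cdot)\|_F\le s$, and $\varphi(s\,\cdot)$ is a limit in $C^1(\bar\D)$ of discs in our list. This gives (b).

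Let $z\ne w$ be nearby rational points of a fixed compact subset of $X$. For a large constant $C$, take a rational $t$ between $C|z-w|$ and $2C|z-w|$. The disc $z+\zeta(w-z)/t$ is in our list, so some disc in $\Omega$ sends $0$ to $z$ and $t$ to $w$. It follows that all rational points lie in one component, so $\Omega$ is connected. It also follows that $k_\Omega$ extends to a locally Lipschitz pseudodistance $k$ on $X$.

By (b), every admissible disc satisfies $k(\varphi(0),\varphi(t))\le\tanh^{-1}t$ for $0<t<1$. For $\gamma$ as in (c), this gives $k(\gamma(t),\gamma(t+s))\le sF(\gamma(t);\gamma'(t))+o(s)$ as $s\downarrow0$. Integration proves (c).
\end{proof}

\begin{theorem}\label{global}
Suppose that $F$ is positive off the zero section and saturated. Then there is a dense pseudoconvex Runge domain $\Omega\subset X$ with $k_\Omega=d_F$ on $\Omega\times\Omega$. Moreover $\kappa_\Omega\ge F$, with equality on a dense $G_\delta$ subset of $T^{1,0}\Omega$.

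Conversely, let $F$ be a complete, strictly convex, strongly pseudoconvex complex Finsler metric. If $k_\Omega=d_F$ on some dense domain $\Omega\subset X$, then $F$ is saturated.
\end{theorem}

\begin{proof}
Take $\Omega$ from Proposition \ref{domain}. By (a) and (c), $k_\Omega=d_F$ and $\kappa_\Omega\ge F$. The sets $\{\kappa_\Omega<(1+1/j)F\}$ are open by upper semicontinuity, and dense by (b). Baire's theorem finishes the first part.

For the converse, apply Proposition \ref{nec} with $V=\Omega$. All discs in $\Omega$ are admissible, and by density every unit vector over $X$ is a limit of their $1$-jets. Since $d_F$ is complete, its closed balls are compact. So a subsequence of these discs converges to an admissible disc in $X$.
\end{proof}

\begin{corollary}\label{examples}
The first part of Theorem \ref{global} applies to the following metrics:

(1) any complex norm on $\C^n$;

(2) $c\,\kappa_{\B^n}$ on $\B^n$, for $c\ge1$;

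(3) $cF$ for all large $c$, where $F$ is any strongly pseudoconvex complex Finsler metric which agrees with one of the metrics in (1) or (2) outside a compact set.
\end{corollary}

\begin{proof}
For (1) use affine discs. For (2) use $\varphi(\zeta/c)$, where $\varphi$ is a complex geodesic of the ball. For (3), let $L$ be a compact neighborhood of the given compact set. For $F$-unit vectors $x$ over $L$, the discs $\varphi_x(\zeta/c)$ are $cF$-admissible when $c$ is large, by \eqref{taylor}. Outside $L$, use the discs from (1) or (2) with $\zeta$ replaced by $\zeta/c$. For large $c$ they miss the given compact set.
\end{proof}

\begin{theorem}\label{localdist}
Under the assumptions of Theorem \ref{1local}, there is a bounded pseudoconvex domain $\Omega\ni0$ such that $k_\Omega=d_F$ near $0$.
\end{theorem}

\begin{proof}
Let $S$ be the set of unit vectors over a small closed ball about $0$ on which $K_F>-4$. For $x=(z,v)\in S$, choose a Euclidean unit vector $e\perp v$ and put $\chi_x=\varphi_x+A\zeta^4e$. For a large constant $A$ there is $c>0$ such that
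\[|\chi_x(\zeta)-z|\ge c|\zeta|,\quad\forall\,x\in S,\ \zeta\in\bar\D.\]
To see this, use the component along $v$ for small $|\zeta|$, and the component along $e$ otherwise.

Let $a$ be given by Lemma \ref{osc} for this family, and fix a small $b<ca/2$. Let $0\le\rho\le1$ be a cutoff supported in $\{|z|<b\}$ and equal to $1$ on $\{|z|<b/2\}$. Let $X$ be a ball of finite radius containing all $\chi_x(\bar\D)$. If $|z|<b$ and $|\zeta|\ge a$, then $\rho(\chi_x(\zeta))=0$. So $\chi_x$ is admissible for $\rho F$.

Apply Proposition \ref{domain} to $\rho F$. Then $k_\Omega\ge d_{\rho F}$, and $k_\Omega$ is bounded above by the $F$-length of regular curves in $\{|z|<b/2\}$. For points close to $0$, both bounds equal $d_F$.
\end{proof}

\section{Prescribed Kobayashi metric}

Countably many thin tubes prescribe $\kappa$ only on a dense $G_\delta$ set. To prescribe it everywhere on $U$, we build a manifold which contains an extremal disc for every unit vector over $U$. These discs separate along the branches of a tree. Potential theory then forces any competing disc to follow the tree to every level.

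We use Beurling's projection theorem \cite[Chapter III, Section 9]{GM} in the following form. Let $h:\D\to[0,\infty]$ be continuous and superharmonic, and let $I$ be an interval, closed in $[0,1)$. If $h\ge1$ somewhere on each circle $|\zeta|=s$, $s\in I$, then $h(\zeta)$ is at least the harmonic measure of $I$ in $\D\setminus I$ at $-|\zeta|$. Below, all circles are centered at $0$.

\begin{lemma}\label{beur}
(1) Let $0\le u\le L$ be continuous and subharmonic on $\{|\zeta|<r\}$, with a zero on every circle. Then $u(\zeta)\le\frac4\pi L\sqrt{|\zeta|/r}$.

(2) Let $u\le\eta$ be subharmonic on $\D$, with $e^u$ continuous. Suppose that $u=\log|g|$ near $0$, where $g$ is holomorphic and $g(0)=0$. Then $u\le\eta+\log|\zeta|$, and so $|\dot g(0)|\le e^\eta$.

(3) Given $0<s_1<s_2<1$, the following holds for all sufficiently small $\eta>0$. If $|\dot g(0)|\ge1-\eta$ in (2), then $s_1<e^u<s_2$ on some circle.
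\end{lemma}

\begin{proof}
Part (1) is the case $I=[0,1)$, $h(\zeta)=1-u(r\zeta)/L$, where the harmonic measure is $1-\frac4\pi\arctan\sqrt{|\zeta|}$. Part (2) is the maximum principle for $u-\log|\zeta|$.

For (3), choose a nondegenerate compact interval $I$ and $t>0$ with $e^{\pm t}I\subset(s_1,s_2)$. The function $h=\eta+\log|\zeta|-u$ is nonnegative and superharmonic, and $h(0)\le\eta-\log(1-\eta)$. If $\eta<t$ is small enough, the projection theorem gives a circle with radius in $I$ on which $h<t$.
\end{proof}

For $j\ge0$, fix $\eta_j>0$ such that (3) holds with $s_1=\tanh(10j+15.5)$ and $s_2=\tanh(10j+16.5)$, and such that
\begin{equation}\label{eta}
\eta_j<\tanh(t+1)-\tanh t,\quad 0\le t\le10j+19 .
\end{equation}
In particular $\eta_j\to0$. We shall use M\"obius maps $\mu_b(\theta)=(\theta-b)/(1-\bar b\theta)$ with $|b|\le1/10$. They change $\tanh^{-1}|\theta|$ by less than $1/2$ on $\D$, and they satisfy $\log|\mu_b(\theta)|\le2d$ whenever $|\theta|\le1+d$, $0\le d\le1$.

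\begin{theorem}\label{metric}
Under the assumptions of Theorem \ref{1local}, some neighborhood $U$ of $0$ is an open subset of a connected hyperbolic manifold $M$ with $\kappa_M=F$ on $T^{1,0}U$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Finitely many charts.

Let $C_0\ge1$ be a Lipschitz constant of $F(0;\cdot)$. Fix $\delta>0$ with $(3C_0+1)\delta\le\eta_0$. For a unit vector $(0,v)$, the map
\[\Phi_v:\C\times v^\perp\to\C^n,\qquad\Phi_v(\lambda,w)=\varphi_{(0,v)}(\lambda)+w,\]
is invertible near $0$. For unit vectors $v'$ near $v$, the cubic Taylor polynomial $(f,g)$ of $\Phi_v^{-1}\circ\varphi_{(0,v')}$ satisfies
\begin{equation}\label{near}
|f(\zeta)-\zeta|+|g(\zeta)|<\delta/10,\quad|\zeta|\le4 .
\end{equation}
Choose finitely many pairwise non-proportional $v_i$, and compact sets $V_i$ of such $v'$, so that $\bigcup V_i$ meets every complex line through $0$. The hyperplanes $v_i^\perp$ are distinct, so we can choose pairwise non-proportional Euclidean unit vectors $e_i\in v_i^\perp$. For $\eps>0$ put
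\[
\Psi_i(\lambda,w)=\Phi_{v_i}(\lambda,\,w+\eps^{-7/2}\lambda^4e_i),\qquad
Q_i=\{|\lambda|<10\eps,\ |w|\le\delta(|\lambda|+\eps)\}.
\]
On $Q_i$ we have $\Psi_i=\eps^{-7/2}\lambda^4e_i+O(\eps)$. The main term has length at least $\sqrt\eps$ when $|\lambda|\ge\eps$. Thus, with a constant $A$ independent of $\eps$, we can fix $\eps<1/100$ so small that:

(C1) all the sets $\Psi_i(Q_i)$ lie in $\{|z|<A\sqrt\eps\}$, and on this ball every $\Psi_i^{-1}$ is a coordinate system $(\lambda,w)$ with $|\lambda|<1/2$;

(C2) $\Psi_i(Q_i\cap\{|\lambda|\ge\eps\})$ is disjoint from $\Psi_{i'}(Q_{i'})$ for $i'\ne i$;

(C3) $40C_0A\sqrt\eps\,(\log\eps)^2<1$.

Let $U$ be a small ball about $0$, and set $S_i=\{(z,v/F(z;v)):z\in\bar U,\ v\in V_i\}$. For $x\in S_i$, let $(f_x,g_x)$ be the cubic Taylor polynomial of $\Psi_i^{-1}\circ\varphi_x$. The maps $\Psi_i$ and $\Phi_{v_i}$ agree to third order at $0$, so \eqref{near} holds for $(f_x,g_x)$ if $U$ is small. By Rouch\'e's theorem, $f_x$ has an inverse $\theta_x$ on $\{|\lambda|<3\}$, and $|\theta_x(\lambda)-\lambda|<\delta/10$. As $U$ shrinks, $g_x(\theta_x(0))\to0$ uniformly. By the Schwarz lemma we may therefore assume that
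\begin{equation}\label{cone}
|g_x(\theta_x(\lambda))|\le\tfrac\delta2(|\lambda|+\eps).
\end{equation}

Let $\mathcal H_i$ be the set of holomorphic maps $H:\{|\lambda|<1/2\}\to v_i^\perp$ with $|H|\le1$. Writing $J^3$ for the cubic Taylor polynomial at $0$, put
\[
p_{x,H}=\big(g_x-J^3(H\circ f_x)\big)\circ\theta_x,\qquad
\varphi_{x,H}=\big(f_x,\ (H+p_{x,H})\circ f_x\big).
\]
Then $J^3\varphi_{x,H}=(f_x,g_x)$. On $\{|\lambda|\le2\}$, the map $p_{x,H}$ depends continuously on $x$, uniformly in $H$. There is also a constant $C_1$ such that, on the same set,
\[
|p_{x,H}|\le C_1,\qquad|p_{x,H}-p_{x,H'}|\le C_1\sup|H-H'| .
\]
We write $F$ also for $\Psi_i^*F$. Lemma \ref{osc} gives $a\in(0,1/10)$, which remains valid when $U$ shrinks, such that
\begin{equation}\label{adm}
(1-|\zeta|^2)F(\varphi_{x,H};\dot\varphi_{x,H})\le1,\quad|\zeta|\le a,\ x\in S_i,\ H\in\mathcal H_i .
\end{equation}
Shrink $U$ for the last time, so that $F(z;v)\le2C_0|v|$ on $U$, and so that on $U$, in every chart,
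\begin{gather}
|\lambda|\le\eps/10,\qquad|\theta_x(\lambda)|\le a\quad(x\in S_i),\label{small}\\
F(\lambda,w;\dot\lambda,\dot w)\le|\dot\lambda|+C_0|\dot w|+\delta\quad\text{if }|\dot\lambda|,|\dot w|\le2 .\label{lip}
\end{gather}

\textbf{Step 2.} The trees.

Put $d_0=\delta$. Choose positive numbers $d_j$, $j\ge1$, with $d_1\le\delta\eps/6$, $d_{j+1}\le d_j/4$ and $2d_j\le\eta_j$. By uniform continuity we can also require:

(D) for $|\zeta|\le a$ and $|t|\le2$, moving both entries of $(\varphi_{x,H}(\zeta);t\dot\varphi_{x,H}(\zeta))$ by at most $8d_j$ changes $F$ by at most $\eta_j$.

For each $i$ we construct a rooted tree. We write $\nu\succeq\alpha$ if $\nu$ equals $\alpha$ or descends from it, and $\nu\wedge\nu'$ for the last common ancestor. Each vertex $\alpha$ carries a compact set $S_\alpha\subset S_i$ and holomorphic maps $\theta_\alpha,H_\alpha$ on $\{|\lambda|<3\}$. The root has level $0$, and carries $S_i$, $\theta=\lambda$ and $H=0$. For $\alpha$ of level $j$, set
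\[
A_\alpha=\{|\theta_\alpha|\le\tanh(10j+8)\},\qquad B_\alpha=\{|\theta_\alpha|<\tanh(10j+10)\}.
\]
Cover $S_\alpha$ by finitely many nonempty compact subsets $S_\beta$. Take them so small that, as $x$ ranges over $S_\beta$, the values $\theta_x(\lambda)$ and $p_{x,H}(\lambda)$ vary by at most $d_{j+1}$, for each $|\lambda|\le2$ and $H\in\mathcal H_i$. These $\beta$ are the children of $\alpha$. Choose $x_\beta\in S_\beta$ and distinct positive integers $l_\beta$, and put
\[
\theta_\beta=\theta_{x_\beta},\qquad
H_\beta=H_\alpha+l_\beta\left(\frac{\theta_\alpha}{\tanh(10j+9)}\right)^{m}e_i .
\]
Here $m$ is so large that
\begin{equation}\label{fly}
|H_\beta-H_\alpha|\le\frac{d_{j+1}}{2+2C_1}\ \text{ on }A_\alpha,\qquad
|H_\beta-H_{\beta'}|\ge2C_1+1\ \text{ on }\partial B_\alpha\quad(\beta\ne\beta').
\end{equation}
We have $|\theta_\nu-\theta_\alpha|\le d_j$ on $\{|\lambda|\le2\}$ for all $\nu\succeq\alpha$. By \eqref{eta},
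\begin{equation}\label{nest}
\{|\lambda|\le\tfrac12\}\subset A_\alpha\subset\bar B_\alpha\subset\{|\theta_\beta|<\tanh(10j+11)\}\subset A_\beta .
\end{equation}
In particular every $H_\alpha$ restricts to an element of $\mathcal H_i$.

For $\alpha$ of level $j\ge1$, define $\gamma_\alpha=H_\alpha+p_{x_\alpha,H_\alpha}$ and the tube
\[
T_\alpha=\{(\lambda,w):\ \lambda\in B_\alpha,\ |w-\gamma_\alpha(\lambda)|<2d_j\}.
\]
Summing the first inequality of \eqref{fly} along a branch gives
\begin{equation}\label{close}
|H_\nu+p_{x,H_\nu}-\gamma_\alpha|\le\tfrac32d_j\ \text{ on }A_\alpha,\quad\forall\,\nu\succeq\alpha,\ x\in S_\alpha .
\end{equation}
The tubes have three properties.

(T1) If $\nu\succeq\alpha$, $(\lambda,w)\in T_\nu$ and $\lambda\in A_\alpha$, then $|w-\gamma_\alpha(\lambda)|<4d_j$. This follows from \eqref{close}.

(T2) If $\nu\succeq\beta$ and $\nu'\succeq\beta'$ for distinct children $\beta,\beta'$ of a vertex $\alpha$, then $T_\nu\cap T_{\nu'}$ has no point with $\lambda\in\partial B_\alpha$. Indeed, $|\gamma_\beta-\gamma_{\beta'}|\ge1$ there by \eqref{fly}, while (T1) applies to both $\beta$ and $\beta'$ by \eqref{nest}.

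(T3) If $(\lambda,w)\in T_\nu$ and $|\lambda|\le1/2$, then $|w|\le\delta(|\lambda|+\eps)$. Indeed, $|w-g_{x_\nu}(\theta_\nu(\lambda))|\le3d_1\le\delta\eps/2$, and \eqref{cone} applies.

\textbf{Step 3.} The manifold.

Take the disjoint union of the tubes of the $i$-th tree. Identify the copies of $(\lambda,w)$ in $T_\nu$ and $T_{\nu'}$ exactly when $\lambda\in B_{\nu\wedge\nu'}$. Since the sets $B_\alpha$ increase along branches, this is an equivalence relation. The quotient $M_i$ has the tubes as charts, and $\lambda,w$ are holomorphic on it.

We check that $M_i$ is Hausdorff. Let two distinct points have the same coordinates, in $T_\nu$ and $T_{\nu'}$, and put $\alpha=\nu\wedge\nu'$. Then $\lambda\notin B_\alpha$, so $\alpha$ differs from both $\nu$ and $\nu'$. By (T2), $\lambda\notin\bar B_\alpha$. Hence small neighborhoods of the two points are disjoint.

By (T3), $O_i=M_i\cap\{|\lambda|<10\eps\}$ is an open set in $\C\times v_i^\perp$, contained in $Q_i$. Let $W=\bigcup\Psi_i(O_i)\subset\C^n$. Define $M$ by gluing each $M_i$ to $W$ along $\Psi_i|_{O_i}$. The $M_i$ form an open cover of $M$, and by (C2) they meet one another only where $|\lambda|<\eps$. So for $r\ge\eps$,
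\[
\tau_{i,r}=\log^+(|\lambda|/r)\ \text{ on }M_i,\qquad\tau_{i,r}=0\ \text{ elsewhere},
\]
is continuous and plurisubharmonic. Two points which do not both lie in $W$, or in one $M_i$, are separated by some $\tau_{i,\eps}$. Thus $M$ is a Hausdorff complex manifold. The coordinates $(\lambda,w)$ of the $i$-th chart are defined on $W\cup M_i$. The maximum principle for $\tau_{i',\eps}$, $i'\ne i$, gives:

(M) if a disc $\psi:\D\to M$ maps the circle $|\zeta|=s$ into $M_i$, then it maps $\{|\zeta|\le s\}$ into $W\cup M_i$.

Let $j\ge1$ and $\mu=\mu_b$ with $|b|\le1/10$. If $\nu\succeq\beta$ and $\beta$ has level $j$, put
\[
\sigma_{j,\mu}=\log\max\{|\mu(\theta_\beta(\lambda))|,\ \tanh(10j+2)\}\quad\text{on }T_\nu .
\]
On tubes of level less than $j$, let $\sigma_{j,\mu}$ be the constant $\log\tanh(10j+2)$. Where $T_\nu$ meets a tube $T_{\nu'}$ with $\nu'\not\succeq\beta$, we have $|\theta_\beta|<\tanh(10j+1)$ by \eqref{nest}, so the formula gives this constant. Hence $\sigma_{j,\mu}$ is well defined on $M$.

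For $j=0$ and $|b|\le\eps/10$, put $\sigma_{0,\mu}=\log\max\{|\mu(\lambda)|,2\eps\}$ on each $M_i$, using the coordinate of $M_i$. This is well defined by (C2). For every $j\ge0$, the function $\sigma_{j,\mu}$ is continuous and plurisubharmonic. Since $|\theta_\beta|\le1+d_j$ on $T_\nu$ for $\nu\succeq\beta$, we have
\begin{equation}\label{upper}
\sigma_{j,\mu}\le2d_j\le\eta_j\quad\text{on }M.
\end{equation}

\textbf{Step 4.} The inequality $\kappa_M\le F$.

Given $x\in S_i$, choose a branch $\alpha_1,\alpha_2,\dots$ with $x\in S_{\alpha_j}$ for all $j$. By \eqref{fly} and \eqref{nest}, the maps $H_{\alpha_k}$ converge uniformly on every $A_{\alpha_j}$, to a map $H$. For $r<1$ and large $j$, the set $f_x(r\bar\D)$ lies in the interior of $A_{\alpha_j}$. So $\varphi_{x,H}$ is holomorphic on $\D$, and by \eqref{close} it maps $r\bar\D$ into $T_{\alpha_j}$. These maps agree in $M$ for all large $j$. They define a disc in $M$ with $1$-jet $x$. Hence $\bar U\subset W$, and $\kappa_M\le F$ over $U$.

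\textbf{Step 5.} A competing disc enters one tree.

Suppose that $\psi:\D\to M$ is holomorphic, with
\[\psi(0)\in U,\qquad F(\psi(0);\dot\psi(0))>1 .\]
We claim that $\psi$ maps some circle $|\zeta|=s<1/10$ into some $M_i\cap\{|\lambda|>3\eps\}$. Otherwise, apply Lemma \ref{beur}(1) to every $\tau_{i,3\eps}\circ\psi$, with $r=1/10$ and $L=\log(1/\eps)$. These functions are then less than $1$ for $|\zeta|\le1/(20L^2)$. As $3e<10$, the map $\psi$ sends this small disc into $W$. By (C1), $|\dot\psi(0)|\le20AL^2\sqrt\eps$. By (C3), $F(\psi(0);\dot\psi(0))<1$, a contradiction.

Fix such a circle. By (M), $\xi=\lambda\circ\psi$ and $y=w\circ\psi$ are holomorphic near $\{|\zeta|\le s\}$. Put $\mu=\mu_{\xi(0)}$, which is allowed by \eqref{small}. With $j=0$, define
\begin{equation}\label{glue}
u=\begin{cases}\log|\mu\circ\xi|,&|\zeta|\le s,\\ \sigma_{j,\mu}\circ\psi,&s\le|\zeta|<1 .\end{cases}
\end{equation}
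The two expressions agree near the circle, since $|\mu\circ\xi|>2\eps$ there. So $u$ is subharmonic, and $u\le\eta_0$ by \eqref{upper} and the maximum principle.

Lemma \ref{beur}(2) gives $\eps\le s$, $|\dot\xi(0)|\le2$, and $|\xi|\le2s$ on the circle. By (T3), $|y|\le3\delta s$ on the circle, so $|\dot y(0)|\le3\delta$. Now \eqref{lip} yields
\[
|(\mu\circ\xi)'(0)|\ge|\dot\xi(0)|\ge1-(3C_0+1)\delta\ge1-\eta_0 .
\]
By Lemma \ref{beur}(3), there is a circle on which $\tanh15.5<e^u<\tanh16.5$. Its radius exceeds $s$, because $|\xi|\le1/5$ on $\{|\zeta|\le s\}$. This proves the case $j=0$ of the following statement.

$(P_j)$ For some $\mu$ allowed in Step 3, there is a circle on which
\[\tanh(10j+15.5)<\exp(\sigma_{j,\mu}\circ\psi)<\tanh(10j+16.5).\]

\textbf{Step 6.} The disc follows the tree.

Assume $(P_{j-1})$, where $j\ge1$, and let $|\zeta|=s$ be its circle. For $\beta$ of level $j$, let $Z_\beta\subset M$ consist of the points of the tubes $T_\nu$, $\nu\succeq\beta$, at which
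\[\tanh(10j+4)<|\theta_\beta(\lambda)|<\tanh(10j+8).\]
These open sets are pairwise disjoint, by \eqref{nest} and (C2).

Each image point of the circle lies in some $T_\nu$, where $\nu\succeq\alpha$, $\alpha$ has level $j-1$, and $\tanh(10j+5)<|\theta_\alpha|<\tanh(10j+7)$. Thus $\lambda\notin B_\alpha$, so $\nu\succeq\beta$ for a child $\beta$ of $\alpha$. By \eqref{eta} the point lies in $Z_\beta$. Since the circle is connected, it is mapped into a single $Z_\beta\subset M_i$.

By (M), the maps
\[\xi=\theta_\beta\circ\lambda\circ\psi,\qquad y=(w-\gamma_\beta\circ\lambda)\circ\psi\]
are holomorphic near $\{|\zeta|\le s\}$. By (T1) and the maximum principle, $|\xi|<\tanh(10j+8)$ and $|y|<4d_j$ on this disc. Also $|\xi(0)|\le a$ by \eqref{small}.

Now take $\mu=\mu_{\xi(0)}$, and define $u$ by \eqref{glue}. The two expressions agree near the circle, since $|\mu\circ\xi|>\tanh(10j+3)$ there. So $u$ is subharmonic and $u\le\eta_j$. Lemma \ref{beur}(2) gives $s\ge1/2$ and
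\[
D:=|(\mu\circ\xi)'(0)|=\frac{|\dot\xi(0)|}{1-|\xi(0)|^2}\le e^{\eta_j}.
\]
Hence $|\dot y(0)|\le8d_j$ and $|\dot\xi(0)|\le2$. Near $0$ we have $\psi=\varphi_{x_\beta,H_\beta}\circ\xi+(0,y)$ in the $i$-th chart. By (D) and \eqref{adm},
\begin{equation}\label{final}
1<F(\psi(0);\dot\psi(0))\le D+\eta_j\le e^{\eta_j}+\eta_j .
\end{equation}
In particular $D\ge1-\eta_j$, so Lemma \ref{beur}(3) applies to $u$. The circle it provides has radius greater than $s$, because $e^u<\tanh(10j+9)$ on $\{|\zeta|\le s\}$. This proves $(P_j)$.

By induction, \eqref{final} holds for all $j\ge1$. This is impossible, since $\eta_j\to0$. Thus no competing disc exists, and $\kappa_M=F$ over $U$.

\textbf{Step 7.} Hyperbolicity.

Sibony's criterion \cite{Sib} states that $M$ is hyperbolic if, for each point, there is a bounded plurisubharmonic function on $M$ which is smooth and strictly plurisubharmonic near that point.

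On $M_i\cap\{2\eps<|\lambda|<8\eps\}$, take a regularized maximum of $|z|^2$ and $|\lambda|^2+|w|^2+C\log(|\lambda|/(5\eps))$, with $C$ large. Continue it inwards by the first function and outwards by the second. This gives a smooth strictly plurisubharmonic function $\varrho$ on $M$.

Given a point, choose $j$ greater than the level of a tube containing it, and put $\sigma=\sigma_{j,\mathrm{id}}$. By (T1), $\varrho$ is bounded on $\{\sigma<\log\tanh(10j+8)\}$. On this set take
\[\max\{\varrho,\ C'(\sigma-\log\tanh(10j+5))\},\]
with $C'$ large, and continue it by the second function. The result is bounded and plurisubharmonic, and equals $\varrho$ near the given point. So $M$ is hyperbolic. We finish by replacing $M$ with its component containing $U$.
\end{proof}

\begin{remark}
Theorem \ref{metric} shows that smooth Kobayashi metrics satisfy no universal local differential equation, since their germs include all those satisfying the open condition $K_F>-4$. The weakly K\"ahler--Finsler identity in Lempert's examples is therefore a consequence of global properties of the domain.
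\end{remark}

Our constructions do not decide which global property is enough.

\begin{question}\label{last}
Let $M$ be complete hyperbolic, and suppose that $\kappa_M$ is a strongly pseudoconvex complex Finsler metric on an open set. Is it weakly K\"ahler--Finsler there, with holomorphic sectional curvature $-4$?
\end{question}

\end{document}
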